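# Proof of the recurrent extension phase transition in a staggered $p$-wave quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Li observed numerically that a $p$-wave superconducting quasiperiodic chain with a staggered potential can leave the extended phase and return to it as the potential grows. We prove that this recurrent extension phase transition (REPT) occurs in the infinite chain. At the golden-mean frequency, for weak pairing and strong staggering, the spectrum is first purely absolutely continuous, then contains Anderson localized states, and then is purely absolutely continuous again. Either the quasiperiodic or the staggered strength can drive the sequence. We also show that the number of returns is unbounded: any prescribed number occurs at every Diophantine frequency close enough to $1/2$.

## I. INTRODUCTION

Since the work of Anderson [1], a stronger aperiodic potential has been expected to favor localization. The Aubry-André-Harper chain behaves in this way, with a single transition from extended to localized states [2,3]. A second harmonic [4] or a second-neighbor hopping [5] produces mobility edges, and $p$-wave pairing produces a critical phase [6].

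The dependence on the potential need not be monotone. Reentrant localization was found numerically in dimerized and staggered chains [7,8] and analyzed through commensurate approximants [9]. Chang *et al.* [10] recently traced it to a spectral edge crossing a resonance of an auxiliary complex chain. Yildiz and Tanatar [11] proved, for weakly coupled dimers, that part of one band regains a vanishing Lyapunov exponent between two regimes of positive exponent. In these works a portion of the spectrum recovers.

Li and Li [12] reported a stronger effect in the staggered $p$-wave chain: the whole spectrum becomes extended again. Their evidence is finite-size scaling of participation ratios and fractal dimensions, and we know of no proof. Here we prove REPT for their Hamiltonian and frequency, identify the spectral type in each phase, and show that arbitrarily many returns occur at other frequencies.

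The mechanism is an edge-resonance crossing of the kind proposed in Ref. [10]. We detect it by a sign that cannot change unless localized states appear, so the narrow localized window never has to be located. The other ingredients are Avila's global theory [13,14] and a localization theorem of Han and Schlag [15]. No simulation is used.

Section II introduces the model and its large-staggering limit. Section III states the results and establishes the transitions. Section IV determines the spectral types, and Sec. V concludes.

## II. MODEL

With the hopping as the unit of energy, the Hamiltonian of Ref. [12] on the infinite chain is
$$H=\sum_n\left(a_n^\dagger a_{n+1}+\Delta a_n^\dagger a_{n+1}^\dagger+\mathrm{H.c.}\right)+\sum_n\mu_na_n^\dagger a_n,$$
where $\mu_n=\lambda\cos(2\pi\alpha n+\theta)+\eta(-1)^n$. We take $0<\Delta<1$, $\lambda,\eta>0$ and $\alpha$ irrational.

Let $(S\psi)_n=\psi_{n+1}$. In terms of the sum and difference of the particle and hole components, the Bogoliubov-de Gennes operator is off-diagonal, with blocks $M_0=S+S^*+\Delta(S-S^*)+\mu$ and $M_0^*$.

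A sign change familiar from XY chains removes the staggering. Choose $\zeta_n=\pm1$ with $\zeta_{n+1}=(-1)^n\zeta_n$. Multiplying $M_0$ by $(-1)^n\zeta_n$ on the left and by $\zeta_n$ on the right gives
$$M=\eta+N+G,\qquad N=S-S^*,\qquad G=\Delta(S+S^*)+\lambda\cos x_n .$$
Here $x_n=\theta+n\omega$ and $\omega=2\pi|\alpha-\tfrac12|$, after reversing the sign of $\theta$ if necessary. Up to an on-site unitary transformation, the Bogoliubov-de Gennes operator is therefore
$$\mathcal H=BS+B^TS^*+(\eta+\lambda\cos x_n)\sigma_z,\qquad B=\Delta\sigma_z+i\sigma_y . \tag{1}$$
Its squared energies $E^2$ form the spectrum of $M^*M$.

Set $c=\eta\Delta/2$ and $v=\eta\lambda$. Expanding $M^*M$ gives the exact identity
$$\mathcal A_\Delta:=\eta^2+4+4c^2-M^*M=(2c-S-S^*)^2-2v\cos x_n-[G,N]-G^2 . \tag{2}$$
At fixed $c$ and $v$ we have $G=O(\Delta)$. Thus $\mathcal A_\Delta$ converges in norm, as $\Delta\to0$, to the second-neighbor chain $\mathcal A_0=(2c-S-S^*)^2-2v\cos x_n$ of Ref. [5].

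We write the energy of $\mathcal A_\Delta$ as $v\varepsilon$. The Aubry dual of $\mathcal A_0/v$, which has the same spectrum, is
$$h=-S-S^*+V(x_n),\qquad V(x)=(2c-2\cos x)^2/v . \tag{3}$$
Increasing $\lambda$ increases $v$ at fixed $c$. Increasing $\eta$ increases $c$ at fixed $v/c$.

## III. RECURRENT EXTENSION PHASE TRANSITION

### A. Results

We call the chain *extended* if the spectrum of $\mathcal H$ is purely absolutely continuous for almost every $\theta$.

We call it *intermediate* if there are two open energy intervals, both meeting the spectrum, with the following property. For almost every $\theta$, the spectrum is purely absolutely continuous in one interval, and pure point with exponentially decaying eigenvectors in the other.

**Theorem 1.** Let $\alpha=(\sqrt5-1)/2$. For all sufficiently small $\Delta>0$ the following hold.

(a) At $\eta=4/\Delta$, the chain is extended at $\lambda=\Delta/4$ and at $\lambda=4\Delta/5$, and intermediate at some $\lambda$ in between.

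(b) At $\lambda=4\Delta/5$, the chain is extended at $\eta=4/\Delta$ and at $\eta=8/\Delta$, and intermediate at some $\eta$ in between.

**Theorem 2.** For every $K\ge1$ there is $\delta_K>0$ with the following property. Let $\alpha$ be Diophantine with $|\alpha-\frac12|<\delta_K$, and let $\Delta>0$ be sufficiently small, depending on $\alpha$ and $K$. At $\eta=6/\Delta$ there are $\lambda_0<\lambda_1<\dots<\lambda_{2K}$ such that the chain is extended at $\lambda_j$ for even $j$ and intermediate for odd $j$. The same alternation occurs as $\eta$ increases at $\lambda=2\Delta/3$.

In both theorems each phase persists under small changes of $(\Delta,\lambda,\eta)$.

### B. A phase indicator

Each of our operators, and each Aubry dual, has a constant invertible outermost hopping coefficient. Let $b$ be the modulus of its determinant, and let $T(x)$ be the $2d\times2d$ transfer matrix at a real energy. Let $L^l(y)$ be the sum of the $l$ largest Lyapunov exponents of $T(x+iy)$. For $\mathcal H$ and $\mathcal A_\Delta$, including $\Delta=0$, define
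$$R(s,y)=\ln b+\max_{0\le l\le2d}\left[L^l(y)+(d-l)s\right]. \tag{4}$$
The next lemma combines the approximant picture of Ref. [9] with determinant dualities of the kind used in Refs. [16,17].

**Lemma 1.**

(a) $R$ is the same for $\mathcal H$ and $\mathcal A_\Delta$ at corresponding energies, and it is even in $s$ and in $y$. It is also given by Eq. (4) for the dual operator, with $s$ and $y$ exchanged.

(b) $R$ is continuous in $(\Delta,c,v,\varepsilon)$, including at $\Delta=0$. It has the form
$$R(s,y)=\max_{|i|+|j|\le2}\left(r_{ij}+is+jy\right),\qquad r_{ij}\in[-\infty,\infty),$$
with integer indices $i,j$.

(c) At a spectral energy, $R$ is not constant near the origin.

*Proof.* For $\omega=2\pi p/q$, replace $S$ and $e^{ix_n}$ by $z$ and $w$ times the $q\times q$ shift and clock matrices. Let $P(z,w)$ be the characteristic determinant. Conjugation by these matrices and a degree count give
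$$P=\sum_{|i|+|j|\le2}p_{ij}z^{qi}w^{qj}.$$
Up to sign, $P$ is the same for $\mathcal H$ and $\mathcal A_\Delta$. The finite Fourier transform shows that it is also the determinant of the dual. Since $\mathcal A_\Delta$ is real and symmetric, $|p_{ij}|$ is even in each index.

Floquet theory gives $|P|=b^q|z|^{-dq}|\det(z^q-T_q)|$, where $T_q$ is the transfer matrix over a period. Average $q^{-1}\ln|P|$ over $|z|=e^s$ and $|w|=e^{-y}$. By Jensen's formula, the result is $\ln b$ plus the top Lyapunov exponent of
$$\bigoplus_l e^{(d-l)s}\wedge^lT(x+iy).$$

Lyapunov exponents of analytic one-frequency cocycles are jointly continuous in the cocycle and the frequency at every irrational frequency [14, Theorem 1.5]. Hence these averages converge to $R$ along rational approximations, even when the energy varies and converges. This proves (a) and the continuity.

By Mahler's inequalities [18], the average of $\ln|P|$ differs from the logarithm of the largest monomial by at most an absolute constant. Passing to a subsequence along which each $q^{-1}\ln|p_{ij}|$ converges gives (b).

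A spectral energy is a limit of spectral energies of the approximants. At those energies $P$ vanishes somewhere on the unit torus, so $|p_{00}|$ is at most the sum of the other $|p_{ij}|$. Thus some nonzero slope attains the maximum at the origin, which proves (c). ∎

The subdifferential $\partial R(0,0)$ is a lattice polygon symmetric in both axes. We say that a spectral energy has

- **type Ext** if $\partial R(0,0)=[-1,1]\times\{0\}$;
- **type Loc** if $\partial R(0,0)=\{0\}\times[-1,1]$.

Both types are stable among spectral energies when the energy and parameters change slightly. Indeed, limits of subgradients are subgradients, only finitely many slopes occur, and Lemma 1(c) excludes the polygon $\{0\}$.

**Proposition 1.** Let $\alpha$ be Diophantine, and let $I$ be an open interval. For almost every $\theta$:

- if all spectral energies in $I$ have type Ext, then $\mathcal H$ is purely absolutely continuous in $I$;
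- if all have type Loc, then $\mathcal H$ is pure point in $I$, with exponentially decaying eigenvectors.

The proof is given in Sec. IV. Combined with stability, compactness of the spectrum and the norm convergence in Eq. (2), it reduces both theorems to the limit operator.

**Reduction.** Fix $(c,v)$. If all spectral energies of $\mathcal A_0$ have type Ext, the chain is extended for small $\Delta$. If one has type Loc and another has type Ext, the chain is intermediate for small $\Delta$. Stability also gives the persistence claimed after Theorem 2.

### C. The limit of large $\eta$

At complex phase, the eigenvalue equation of $h$ is
$$\phi_{n+1}+\phi_{n-1}+Q(x_n)\phi_n=0,\qquad Q(x)=\varepsilon-V(x+is). \tag{5}$$
Let $L(\varepsilon,s)\ge0$ be its Lyapunov exponent. Lemma 1(a) gives
$$R(s,y)=\ln v+\max\{L(\varepsilon,s),|y|\}. \tag{6}$$

We use the following known facts, which also hold for complex $\varepsilon$.

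- On $s\ge0$, $L$ is convex and piecewise linear with slopes in $\{0,1,2\}$. It equals $2s-\ln v$ for large $s$ [13].
- Equation (5) is uniformly hyperbolic (UH) exactly when $L$ is positive and affine near $s$. The UH set is open, and the slope is locally constant on it [13].
- Equation (5) is UH exactly when it has no nonzero bounded solution for any phase [19].

**Lemma 2.** Let $\varepsilon\in\operatorname{spec}h$.

(a) If $L$ has slope one near some $s>\max(0,\ln v)$, then $\varepsilon$ has type Ext.

(b) If $v>1$ and $L$ has no segment of slope one, then $\varepsilon$ has type Loc.

*Proof.* In (a), convexity gives $L(\varepsilon,s)\ge2s-\ln v$, and so $L(\varepsilon,0)\ge s-\ln v>0$. Thus $R=\ln v+L$ near the origin. Its slope at $0^+$ is at most one, and is nonzero by Lemma 1(c).

In (b), $L=\max\{L(\varepsilon,0),2|s|-\ln v\}$ is constant near $s=0$. Lemma 1(c) forces $L(\varepsilon,0)=0$, so $R=\ln v+|y|$ near the origin. ∎

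We now define the sign that detects the transition. Suppose $\varepsilon$ is real and Eq. (5) is UH. Take the phase $x_0=\omega/2$ and the solution $\phi$ that decays at $+\infty$, and set
$$\chi=\operatorname{sgn}\left(|\phi_{-1}|-|\phi_0|\right).$$

This sign never vanishes. Since $Q(-x)=\overline{Q(x)}$ and $x_{-1-n}=-x_n$, the sequence $\overline{\phi_{-1-n}}$ is a solution that decays at $-\infty$. If $|\phi_{-1}|=|\phi_0|$, it is proportional to $\phi$, which contradicts UH. The decaying direction is continuous in the parameters, so $\chi$ is locally constant on the UH set.

Let $\varepsilon_0=\min\operatorname{spec}h$.

**Lemma 3.** Let $(c,v)$ move along a segment with $v>1$ in its interior. Suppose that at both endpoints $L(\varepsilon_0,\cdot)$ has a segment of slope one, and that the two values of $\chi$ on these segments are opposite. Then $\varepsilon_0$ has type Loc at some interior point.

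*Proof.* Otherwise, by Lemma 2(b), a segment of slope one exists all along the path. It is unique by convexity, and Eq. (5) is UH in its interior. Since $\varepsilon_0$ is continuous, $\chi$ on this segment is locally constant along the path. This is a contradiction. ∎

A simple case is $|Q|>2$. Then the continued fraction for $m(x_n)=\phi_n/\phi_{n-1}$ converges to a holomorphic function with $|m|<1$. Hence Eq. (5) is UH and $\chi=+1$. Moreover, $L$ is the mean of $\ln|Q(x)+m(x+\omega)|$, so its slope is minus the winding number of $Q$. In particular, $\chi=+1$ on the entire ray where the slope is two.

From now on we evaluate Eq. (5) at
$$s=\ln\rho,\qquad \rho=c+\sqrt{c^2-1}.$$
With $u=1-\cos x$, we have $Q=\varepsilon+g$, where
$$g(x)=\frac{2u}{v}\,e^{-ix}\left(\rho-\rho^{-1}e^{ix}\right)^2 .$$
The real part of the last factor is $4(c^2-1)+2u-2\rho^{-2}u(2-u)$. For $c\ge2$ and real $\varepsilon$, it follows that
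$$\operatorname{Re}\left(e^{ix}Q\right)\ \ge\ d_\varepsilon:=\varepsilon(1-u)+\frac{2u}{v}\left[4(c^2-1)+u^2\right]. \tag{7}$$

**Lemma 4.** Let $c\ge2$, $v<\rho$ and $2<\varepsilon\le\bar\varepsilon:=2+4(c+1)^2/v$. Then $d_\varepsilon>2$, the slope is one, and $\chi=+1$. Consequently every spectral energy above $2$ has type Ext, including the top of the spectrum.

*Proof.* Note that $v<2c$. At $\varepsilon=2$ we have $d_\varepsilon\ge2$. At $\varepsilon=\bar\varepsilon$, for $0\le u\le2$,
$$\tfrac v2(d_\varepsilon-2)=2(c+1)^2-\left[2(c+1)(3-c)+v\right]u+u^3\ge18-10u+u^3>0 .$$
Since $d_\varepsilon$ is affine in $\varepsilon$, the first claim follows. Equation (7) then shows that $|Q|>2$ and that $Q$ has winding number $-1$.

Finally, $2<\max V\le\max\operatorname{spec}h\le\bar\varepsilon$, and Lemma 2(a) applies because $\rho>v$. ∎

### D. $\lambda$-induced and $\eta$-induced REPT at the golden mean

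Here $\omega=\pi(\sqrt5-2)=0.74163\ldots$ The main task is the following statement.

**Proposition 2.** At $(c,v)=(2,16/5)$, the slope at $s=\ln\rho$ is one for every spectral energy, and $\chi=-1$ at $\varepsilon_0$.

At these parameters
$$V=\tfrac54(1+u)^2,\qquad g=\tfrac54\left(\sqrt3\sin x-2iu\right)^2,\qquad |g|=\tfrac54u(6+u).$$
Both $V$ and $|g|$ are even and increase on $[0,\pi]$. We use $\sin(\omega/2)=0.36237$ and the following rounded values.

| $x$ | $\omega/2$ | $\omega$ | $3\omega/2$ | $2\omega$ | $5\omega/2$ |
|---|---|---|---|---|---|
| $u$ | 0.06797 | 0.26263 | 0.55753 | 0.91257 | 1.27950 |
| $V$ | 1.4257 | 1.9928 | 3.0324 | 4.5724 | 6.4952 |
| $\lvert g\rvert$ | 0.5155 | 2.0560 | 4.5700 | 7.8853 | 11.6427 |

We also need a bound on the hopping. For $\kappa\ge0$, the function $p(y)=1+\kappa^2(1-\cos y)-\kappa\sin y$ is positive and satisfies $p(y)p(-y)\ge1$. Therefore
$$2|\phi_n\phi_{n+1}|\le p(y)|\phi_n|^2+p(-y)|\phi_{n+1}|^2,\qquad y=x_n+\omega/2 .$$
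Summing over $n$ gives $2\sum|\phi_n\phi_{n+1}|\le\sum\ell_\kappa(x_n)|\phi_n|^2$, with
$$\ell_\kappa=2+2\kappa^2-2\left(\kappa^2\cos\tfrac\omega2+\kappa\sin\tfrac\omega2\right)\cos x .$$
In particular,
$$\ell_1\le1.412+2.59u,\qquad \ell_{8/5}\le1.189+5.94u . \tag{8}$$

Call a site a *center* if its phase lies in $[-\omega/2,\omega/2)$ modulo $2\pi$. Consecutive centers are 8 or 9 sites apart. Near a given center, label it $0$ and orient the chain so that $x_0=x\in[0,\omega/2]$. In Eq. (5), a reversal of orientation is accompanied by complex conjugation.

*Proof of Proposition 2.*

**Step 1: $\varepsilon_0\in[-0.17,0.17]$, and there is no spectrum in $(0.17,1.2)$.**

Equation (8) gives $h\ge-0.162-0.09u+1.25u^2>-0.17$.

At each center take the vector $(\phi_{-2},\phi_{-1},\phi_0,\phi_1)=(1,3,4,2)$, whose squared norm is $30$. Its energy is
$$V(x-2\omega)+9V(x-\omega)+16V(x)+4V(x+\omega)-46 .$$
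The potential is convex on $[-\pi/2,\pi/2]$, which contains all the arguments. Checking $x=0$ and $x=\omega/2$ therefore bounds this energy by $4.81$. The supports of different vectors are not adjacent, so the quadratic form of $h$ is at most $0.161$ on their closed span $X$.

Let $Y$ be the subspace on which $\phi_{-1}=-2\phi_0$ at every center. At the sites $-2,-1,0,1,2$, the function $V-1.2$ is at least
$$1.83,\quad0.22,\quad0.05,\quad0.79,\quad3.37,$$
and at all other sites it is at least $5.29$.

On every bond except $(-1,0)$, use $2|\phi_n\phi_{n+1}|\le r|\phi_n|^2+r^{-1}|\phi_{n+1}|^2$. Take $r=4,\frac{25}{16},\frac{20}9,\frac13,\frac14$ for $n=-3,-2,0,1,2$, and $r=1$ elsewhere. All sites other than $-1$ and $0$ keep a nonnegative coefficient. On $Y$, the remaining part of the form of $h-1.2$ at each center is at least
$$-0.42|\phi_{-1}|^2-2.18|\phi_0|^2-2\operatorname{Re}\left(\bar\phi_{-1}\phi_0\right)=0.14|\phi_0|^2\ge0 .$$

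The trial vector violates the constraint defining $Y$, so $X+Y=\ell^2$. For $0.161<\varepsilon<1.2$ there is thus $\delta>0$ such that
$$\operatorname{Re}\langle\phi_Y-\phi_X,(h-\varepsilon)(\phi_X+\phi_Y)\rangle\ge\delta\left(\|\phi_X\|^2+\|\phi_Y\|^2\right).$$
Hence $h-\varepsilon$ is invertible.

**Step 2: the slope is one for $1.2\le\varepsilon\le\bar\varepsilon$.**

Equation (7) gives $d_{1.2}\ge1.2+6.3u$. By Eq. (8), the operator $d_\varepsilon-S-S^*$ is uniformly positive at $\varepsilon=1.2$. By Lemma 4 the same holds on $(2,\bar\varepsilon]$. It is affine in $\varepsilon$, so it is uniformly positive on the whole interval.

For $\phi\in\ell^2$,
$$\operatorname{Re}\langle e^{-ix}\phi,(S+S^*+Q)\phi\rangle\ge\langle|\phi|,(d_\varepsilon-S-S^*)|\phi|\rangle\ge\delta\|\phi\|^2 .$$
Truncations of a nonzero bounded solution would violate this bound. Thus Eq. (5) is UH throughout the interval, and the slope keeps the value one that it has above $\varepsilon=2$.

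**Step 3: Eq. (5) is UH for $|\varepsilon|\le0.17$.**

Suppose that a solution has $\sup|\phi_n|=1$. Write $Q_n=Q(x_n)$, and use $|Q_n\phi_n|\le|\phi_{n-1}|+|\phi_{n+1}|$.

At sites at least two steps from every center, $|Q_n|\ge4.4$ and so $|\phi_n|<0.46$. Near a center, the table then gives in turn
$$|\phi_{\pm3}|<0.081,\qquad|\phi_{-2}|<0.246,\qquad|\phi_2|<0.141,\qquad|\phi_1|<0.61 .$$

Eliminate $\phi_1$ from the equations at sites $-1,0,1$. With $D=Q_0Q_{-1}-(1+Q_{-1}/Q_1)$, this gives
$$D\phi_0=\phi_{-2}+\frac{Q_{-1}}{Q_1}\phi_2,\qquad D\phi_{-1}=-\Big(Q_0-\frac1{Q_1}\Big)\phi_{-2}-\frac{\phi_2}{Q_1}. \tag{9}$$
We have $|Q_0|<0.69$, $|Q_{-1}|<2.23$ and $|Q_1|>1.88$. Both right-hand sides therefore have modulus below $0.415$.

We claim that $|D|>0.49$. The second derivative of $u(6+u)$ in $x$ is $6-4u^2$, so $|g(x)|\le\frac{15}4x^2$. Also, $\arg g(x)=-2\arctan\big(\frac2{\sqrt3}\tan\frac x2\big)$ has derivative of modulus at most $2/\sqrt3$. The angle between $g(x-\omega)$ and $g(x+\omega)$ is thus at most $4\omega/\sqrt3<98.2^\circ$. We use the fact that $|1+z|\ge\sin\Theta$ whenever $|\arg z|\le\Theta$ and $90^\circ\le\Theta\le180^\circ$.

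*Case $\varepsilon\ge0$.* Adding $\varepsilon$ does not increase the angle, so $|1+Q_{-1}/Q_1|>0.989$. Moreover,
$$|Q_0Q_{-1}|\le\left(0.17+\tfrac{15}4x^2\right)\left(0.17+\tfrac{15}4(\omega-x)^2\right)<0.471 .$$
The product is convex as a function of $x(\omega-x)$, so only $x=0$ and $x=\omega/2$ need to be checked.

*Case $\varepsilon<0$.* The angle increases by at most
$$\arcsin\frac{0.17}{0.515}+\arcsin\frac{0.17}{2.05}<24.1^\circ,$$
so $|1+Q_{-1}/Q_1|>0.845$. At sites $-1$ and $0$ we have $|\arg g|<60^\circ$, and hence $|Q|\le\max(|g|,|\varepsilon|)$. Thus
$$|Q_0Q_{-1}|\le\max\left\{0.17\times2.057,\ \left(\tfrac{15}{16}\omega^2\right)^2\right\}<0.35 .$$

This proves the claim. Equation (9) now gives $|\phi_{-1}|,|\phi_0|<0.85$. So $|\phi_n|<0.85$ at every site, a contradiction.

**Step 4: the sign and the slope for $|\varepsilon|\le0.17$.**

Take $\varepsilon=0$ and $x_0=\omega/2$, and normalize the decaying solution by $\sup_{n\ge0}|\phi_n|=1$. The next center is at $n=8$, so the estimates of Step 3 give $|\phi_n|<0.85$ for all $n\ge1$. They also give $|\phi_1|<0.46$, because $x_1=3\omega/2$. Hence $|\phi_0|=1$ and
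$$|\phi_{-1}|\le|Q_0|+|\phi_1|<0.98 .$$
Thus $\chi=-1$, and by Step 3 this holds for all $|\varepsilon|\le0.17$.

The slope is therefore not two. If it were zero, $L$ would be a positive constant near $s=0$. Equation (6) and Lemma 1(c) exclude this on the spectrum. So the slope is one. ∎

*Proof of Theorem 1.* At $(c,v)=(2,16/5)$ we have $v<\rho=2+\sqrt3$. By Proposition 2 and Lemma 2(a), all spectral energies have type Ext, and $\chi=-1$ at $\varepsilon_0$.

At $(2,1)$, Eq. (8) gives $h>2.5$. At $(4,32/5)$ we have $h\ge\min V-2>2$. By Lemma 4, at both points all spectral energies have type Ext and $\chi=+1$.

Join $(2,16/5)$ to each of these points by a segment. In the interior of both segments, $1<v<\rho$. Lemma 3 gives a point on each segment where $\varepsilon_0$ has type Loc. By Lemma 4, the top of the spectrum has type Ext there. The Reduction, with $\eta=2c/\Delta$ and $\lambda=v/\eta$, yields (a) and (b). ∎

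### E. Multiple REPT

As $\omega\to0$, both the spectrum and the resonances of Eq. (5) form harmonic ladders.

**Lemma 5.** Let $\omega\to0$ along a sequence, and let $W_\omega$ be $2\pi$-periodic. Assume that, for fixed $C,\Omega>0$ and $\tau\in\mathbb C$,
$$|W_\omega(x)|\ge2+x^2/C-C\omega\quad(|x|\le\pi),\qquad\frac{W_\omega(\sqrt\omega\,z)-2}{\omega}\to\Omega^2z^2-\tau$$
locally uniformly in real $z$. Consider $\phi_{n+1}+\phi_{n-1}=W_\omega(x_n)\phi_n$.

(a) If for each $\omega$ some phase admits a nonzero bounded solution, then $\tau\in\{\Omega,3\Omega,5\Omega,\dots\}$.

(b) Suppose $\tau$ is real, lies outside this set, and exceeds exactly $m$ of its elements. At $x_0=\omega/2$, the solution decaying at $+\infty$ satisfies $\operatorname{sgn}(|\phi_{-1}|-|\phi_0|)=(-1)^m$ for small $\omega$.

*Proof.* (a) Normalize $\sup|\phi_n|=1$, and choose a site with $|\phi_n|\ge1-\omega$. There $|W_\omega|\le2/(1-\omega)$, so $x_n=O(\sqrt\omega)$ modulo $2\pi$.

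In the variable $z=x/\sqrt\omega$, the lattice spacing is $\sqrt\omega$ and the second difference quotients of $\phi$ are locally bounded. By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly, together with its first difference quotients. The limit is a nonzero bounded solution of
$$-\psi''+\Omega^2z^2\psi=\tau\psi$$
on $\mathbb R$. Hence $\tau$ is an oscillator eigenvalue.

(b) Normalize $\sup_{n\ge0}|\phi_n|=1$. The maximum is attained at $n=0$ or within $O(\sqrt\omega)$ of a multiple of $2\pi$. For small $\omega$, the argument in (a) excludes the nonzero multiples.

Every limit is therefore a nonzero solution bounded on $[0,\infty)$, that is, a parabolic cylinder function. It satisfies
$$\frac{\psi'(0)}{\psi(0)}=-2\sqrt\Omega\;\frac{\Gamma\left(\frac34-\frac\tau{4\Omega}\right)}{\Gamma\left(\frac14-\frac\tau{4\Omega}\right)},$$
which has sign $(-1)^{m+1}$. The claim follows from
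$$\frac{|\phi_{-1}|^2-|\phi_0|^2}{\sqrt\omega}\to-2\operatorname{Re}\left[\bar\psi(0)\psi'(0)\right]. \qquad ∎$$

*Proof of Theorem 2.* Consider either the line $c=3$ or the line $v=4c/3$. Parametrize it near $(c,v)=(3,4)$ by
$$\frac{4(c-1)^2}{v}=4-\sqrt2\,\omega\xi,\qquad0\le\xi\le4K .$$
For small $\omega$, the parameter $\xi$ is strictly monotone in $\lambda$ on the first line and in $\eta$ on the second, and $1<v<\rho$. Write $\varepsilon=2-\sqrt2\,\omega t$. Lemma 4 covers all spectral energies with $t<0$. The others have $0\le t\le\xi$, because $h\ge\min V-2$.

*The spectrum.* At a spectral energy, $h\phi=\varepsilon\phi$ has a nonzero bounded solution for some phase. Lemma 5(a) applies to $W=V-\varepsilon$, with $\Omega=\sqrt2$ and $\tau=\sqrt2(\xi-t)$. So for bounded $t$, the difference $\xi-t$ is within $o(1)$ of a positive odd integer.

The sampled Gaussian $e^{-\sqrt2z^2/2}$, cut off at $|x|=1$, has Rayleigh quotient $2-\sqrt2\,\omega(\xi-1)+o(\omega)$. Therefore $\varepsilon_0$ corresponds to $t=\xi-1+o(1)$.

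*The resonances.* After the substitution $\phi_n\to(-1)^n\phi_n$, Eq. (5) has the form in Lemma 5 with $W=Q$, $\Omega=2\sqrt2$ and $\tau=\sqrt2\,t$. The lower bound on $|W|$ follows from Eq. (7), also for bounded complex $t$. Hence, for small $\omega$, Eq. (5) is UH on any fixed compact set of complex $t$ that avoids $2,6,10,\dots$

Choose this set to be connected, and to contain $-1$ and the $\frac12$-neighborhoods of the odd integers in $[0,4K]$. The slope is one at $t=-1$ by Lemma 4, so it is one on the whole set.

*The alternation.* Take $\xi=4j$ with $j=0,\dots,K$. Every spectral energy with $t\ge0$ then has $t$ close to an odd integer. By Lemma 2(a), all spectral energies have type Ext.

At $\varepsilon_0$ we have $t=4j-1+o(1)$, which exceeds exactly $j$ of the values $2,6,10,\dots$ Lemma 5(b) gives $\chi=(-1)^j$.

By Lemma 3, between each two consecutive values $\xi=4j$ there is a point where $\varepsilon_0$ has type Loc. The top of the spectrum has type Ext there. Applying the Reduction at these $2K+1$ points completes the proof. ∎

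## IV. THE EXTENDED AND INTERMEDIATE PHASES

It remains to prove Proposition 1. We use the following result of Han and Schlag [15, Theorem 1.4 and Remark 1.5].

*Consider $BS+B^*S^*+U(\theta+n\omega)$ with $2\times2$ blocks, where $B$ is constant and invertible, $U$ is analytic and Hermitian, and $\omega/2\pi$ is Diophantine. Suppose an orthogonal matrix $O$ satisfies $OBO^{-1}=B^T$ and $OU(x)O^{-1}=U(-x)^T$. Then, for almost every $\theta$, Anderson localization holds on the spectral energies where the second Lyapunov exponent $\gamma_2$ is positive and $L^2(y)$ has slope one at $0^+$.*

This form also follows from their Theorem 1.4 alone, by rescaling the phase so that $U$ has half the period.

### A. Localized states

Equation (1) satisfies the symmetry conditions with $O=\sigma_z$. At an energy of type Loc, $R(s,0)$ is constant near $s=0$. By Eq. (4), the term $l=2$ is then strictly dominant, so $\gamma_2>0$. It follows that $R(0,y)=\ln b+L^2(y)$ near $y=0$, and this function has slope one at $0^+$. The theorem gives localization.

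### B. Extended states

The dual of Eq. (1) is
$$\hat{\mathcal H}_k=\tfrac\lambda2\sigma_z(S+S^*)+\left[\eta+2\Delta\cos(k+m\omega)\right]\sigma_z-2\sin(k+m\omega)\,\sigma_y ,$$
acting on sequences $\varphi_m$. It satisfies the symmetry conditions with $O=1$.

Suppose all spectral energies in $I$ have type Ext. The preceding argument applies to the dual. Thus, for almost every $k$, $\hat{\mathcal H}_k$ has a complete set of exponentially decaying eigenvectors in $I$. Equation (4) also shows that the exponents of $\mathcal H$ satisfy $\gamma_1>\gamma_2=0$. We deduce absolute continuity by duality, in the spirit of Ref. [20].

*Nonzero velocity.* Discard the countably many $k$ with $2k\in\omega\mathbb Z+2\pi\mathbb Z$. A normalized dual eigenvector $\varphi$ gives, for every $\theta$, the bounded solution
$$\psi_n=e^{ikn}\Phi(x_n),\qquad\Phi(x)=\sum_m\varphi_me^{imx}.$$
Its conjugate $\bar\psi$ is also a solution, and the two have disjoint Fourier frequencies. They therefore span the two-dimensional Oseledets space of exponent zero. In particular, the dual eigenvalue is simple.

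The conserved current
$$\mathcal J(\psi,\psi')=i\left(\psi_n^*B\psi'_{n+1}-\psi_{n+1}^*B^T\psi'_n\right)$$
is nondegenerate on all solutions. It vanishes between the zero-exponent space and the stable or unstable solutions, so it is nondegenerate on the zero-exponent space. Since $B$ is real, $\mathcal J(\psi,\bar\psi)=0$. Averaging over $n$, we obtain
$$\langle\varphi,\partial_k\hat{\mathcal H}_k\,\varphi\rangle=\mathcal J(\psi,\psi)\ne0 . \tag{10}$$

*Eigenvalue branches.* Enumerate measurably the normalized eigenvectors whose leftmost maximum is at $m=0$. Denote them by $\varphi_j(k)$, with eigenvalues $E_j(k)$, for $k$ in sets $K_j$. The shift $k\to k+\omega$ translates $\hat{\mathcal H}_k$, so all eigenvectors are translates of these. It follows that
$$\sum_j|K_j|=\int\operatorname{tr}1_I(\hat{\mathcal H}_k)_{00}\,dk\le4\pi .$$

By Lusin's theorem, $K_j$ is, up to a null set, a countable union of compact sets on which $E_j$ and $\varphi_j$ are continuous. We have
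$$\left[E_j(k')-E_j(k)\right]\langle\varphi_j(k'),\varphi_j(k)\rangle=\langle\varphi_j(k'),(\hat{\mathcal H}_{k'}-\hat{\mathcal H}_k)\varphi_j(k)\rangle .$$
Together with Eq. (10), this shows that $E_j$ is locally bi-Lipschitz on each compact set. Preimages of null sets under $E_j$ are therefore null.

*Spectral measures.* For continuous $F$ supported in $I$ and almost every $\theta$,
$$\operatorname{tr}F(\mathcal H)_{00}=\sum_j\int_{K_j}F(E_j(k))\,|\Phi_{j,k}(\theta)|^2\,\frac{dk}{2\pi}. \tag{11}$$
Indeed, both sides have $m$th Fourier coefficient $\int\operatorname{tr}F(\hat{\mathcal H}_k)_{m0}\,dk/2\pi$. On the left this is Aubry duality. On the right it follows by expanding in eigenvectors and translating each maximum to the origin.

Apply Eq. (11) to a countable dense family of functions $F$. For almost every $\theta$, the spectral measure at site $0$ is then absolutely continuous in $I$. Translation covariance gives the same at every site. This proves Proposition 1. ∎

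## V. CONCLUSION

We have proved that the staggered $p$-wave chain returns to a purely absolutely continuous spectrum after Anderson localized states have appeared. At the golden mean, this happens at least once along a $\lambda$ sweep and along an $\eta$ sweep. Near $\alpha=1/2$, it happens as many times as desired. Whenever the sign $\chi$ differs between two extended regions, localized states must occur between them.

The proof also has a consequence for the Schrödinger operator (3) with $c=2$ and frequency $\sqrt5/2$. Its Lyapunov exponent is positive at all energies at coupling $1/v=5/16$, yet vanishes at the ground state for some larger coupling.

Our theorems require small $\Delta$ and large $\eta$, and the threshold for $\Delta$ is not explicit. They do not cover the particular point $\Delta=0.6$, $\eta=2.2$ simulated in Ref. [12], nor the critical states reported there. Whether a single sweep can contain infinitely many returns is not settled here.
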